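\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Knots of small grope norm from a single infection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran, Harvey and Powell proved that, for $q>1$, their grope pseudo-metric $d^q$ on knot concordance takes arbitrarily small positive values, and so induces a non-discrete topology. We give a simpler proof. Each of our examples is obtained by tying one fixed sum of trefoils into four strands of the knot $8_9$. The main observation is that the higher order Alexander modules of a two-bridge knot are cyclic, with generators that can be recognized in a free group of rank two. The same examples also work for $q=1$.
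\end{abstract}
\maketitle

\section{Introduction}

Write $\C$ and $\C^{top}$ for the smooth and topological knot concordance groups, and $U$ for the unknot. By assigning lengths to gropes in the $4$-ball, Cochran, Harvey and Powell~\cite{CHP} defined a pseudo-metric $d^q$ on $\C$ for each real $q\geq 1$, and an induced pseudo-metric $d^q_{top}$ on $\C^{top}$ for $q>1$. We give a new proof of their main result.

\begin{mainthm}
Let $q>1$. There are uncountably many sequences of knots whose $d^q$-distances from $U$ are all positive and tend to zero. Consequently neither $(\C,d^q)$ nor $(\C^{top},d^q_{top})$ is discrete.
\end{mainthm}

The examples in~\cite{CHP} are $n$-fold iterated satellites. They bound gropes of first stage genus $2^n$, and to offset this growth one has to control all the higher stages, and their caps, throughout the iteration. The distances are shown to be positive by adapting the proof of a theorem of Cochran, Harvey and Leidy on robust doubling operators~\cite[Theorem~7.5]{CHL11}. That proof rests on higher order Blanchfield forms and on derived series localized at polynomials, and applying it requires a signature computation of Davis~\cite{Dav}.

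We use one satellite operation. The knot being infected and the companion are both fixed, and only the infection curve varies. It always encircles four strands, so the first stage genus is constant and the higher genera do not matter. It then suffices to show that this one curve survives in a solvable quotient of the group of any relevant $4$-manifold. We do so with a Fox derivative and Poincar\'e duality. There is no iteration, and there are no capped gropes, robust operators or Blanchfield forms. The only signature we evaluate is that of the trefoil. Since the genus is constant, a small addition gives the theorem for $(\C,d^1)$ too, a case left open for knots in~\cite{CHP}.

The closest earlier argument is that of Cochran and Teichner~\cite{CT}, extended by Cochran and Kim~\cite{CK}. From~\cite{CT} we take the plan of infecting a fixed fibered ribbon knot, along curves that bound embedded gropes, by a knot whose signature exceeds the Cheeger--Gromov bound. The use of the Euler characteristic of the fiber, and of Fox calculus, also comes from there. The technical core of those papers is the construction of a finite collection of curves, depending on the height, at least one of which survives. What is new here is Lemma~\ref{lem:cyclic}, which makes this construction unnecessary: for our two-bridge knot, \emph{every} nontrivial word in two particular elements survives.

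Apart from standard algebra, we quote four general results: high gropes give solvability (Theorem~\ref{thm:grope}), and $\rho$-invariants are bounded, vanish on solutions, and add under infection (Theorems~\ref{thm:CG}, \ref{thm:vanish} and~\ref{thm:add}). The bound is not needed in~\cite{CHP}; the other three underlie that proof as well. From~\cite{CHP} we use only the definitions of $d^q$ and $d^q_{top}$.

\subsection*{Organization of the paper}
Section~\ref{sec:defs} recalls the metrics and reduces the theorem to two propositions. Section~\ref{sec:upper} constructs the examples and their gropes. Section~\ref{sec:lower} proves that they lie at positive distance from the unknot. Section~\ref{sec:one}, which is not needed for the main theorem, treats $q=1$.

\section{The metrics and the main theorem}\label{sec:defs}

A \emph{symmetric grope of height $1$} is a compact connected oriented surface of positive genus with one boundary circle. One of height $h+1$ consists of such a surface, the \emph{first stage}, with a symmetric grope of height $h$ attached to each curve of a symplectic basis. In a \emph{branch-symmetric grope} $\Sigma$ the first stage has any genus $g_1\geq0$, and the two gropes on the $i$th dual pair of curves have a common height $n_i\geq 0$, which may depend on $i$. Height $0$ means that nothing is attached. These two gropes form the $i$th \emph{branch}, and $n_i$ is its \emph{length}. Let $g^i_k$ be the total genus of the $k$th stage surfaces of $\Sigma$ in this branch, and set
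\begin{equation}\label{eq:length}
\|\Sigma\|^q=\sum_{i=1}^{g_1}\frac{1}{q^{n_i}}\bigg(1-\sum_{k=2}^{n_i+1}\frac{1}{g^i_k}\bigg).
\end{equation}
Gropes in $4$-manifolds will be smoothly and properly embedded, and \emph{framed}. This means that for each surface above the first stage, the normal vector field along its boundary given by the previous stage extends to a nowhere zero normal field. A grope pushed in from a $3$-dimensional level is framed, and a framed grope has disjoint parallel copies; see~\cite[Section~3]{CT}.

The norm $\|K\|^q$ of a knot $K$ is the infimum of $\|\Sigma\|^q$ over the branch-symmetric gropes in $B^4$ with boundary $K$, and $d^q(K_0,K_1)=\|K_0\#-K_1\|^q$. For $q>1$ the same formula defines $d^q_{top}$ on topological concordance classes~\cite{CHP}.

We write $G'$ for the commutator subgroup of a group $G$, and $G^{(m)}$ for its derived series. Let $M_K$ be the zero surgery on $K$. Following~\cite[Definition~1.2]{COT}, the knot $K$ is \emph{$m$-solvable} if $M_K$ bounds an \emph{$m$-solution}. This is a compact connected spin topological $4$-manifold $W$, with fundamental group $\pi$ say, about which we need to know the following.
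\begin{enumerate}[(i)]
\item The map $H_1(M_K;\Z)\to H_1(W;\Z)$ is an isomorphism.
\item There are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(m)}])$, where $2r=b_2(W)$, with equivariant intersection numbers $\lambda(\ell_i,\ell_j)=0$ and $\lambda(\ell_i,d_j)=\delta_{ij}$.
\end{enumerate}
The exterior of a locally flat slice disk is an $m$-solution for every $m$.

\begin{theorem}[{\cite[Theorem~8.11]{COT}}]\label{thm:grope}
A knot that bounds a symmetric grope of height $m+2$ in $B^4$ is $m$-solvable.
\end{theorem}

The following consequence was observed in~\cite[Section~2]{CHP}.

\begin{lemma}\label{lem:positive}
If $K$ is not $m$-solvable, then $\|K\|^q\geq(2q)^{-m}$ for all $q\geq1$.
\end{lemma}

\begin{proof}
Let $K$ bound a branch-symmetric grope $\Sigma$. Since $g^i_k\geq2^{k-1}$, the $i$th term of~\eqref{eq:length} is at least $(2q)^{-n_i}$. Now $\Sigma$ is not a disk, and by Theorem~\ref{thm:grope} its branches cannot all have length at least $m+1$. So $n_i\leq m$ for some $i$.
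\end{proof}

Next we fix the data for our examples. Let $R$ be the knot $8_9$. It is ribbon, two-bridge, and fibered of genus three (see for example~\cite[Appendix~F]{Kaw}), and we use nothing else about it. As $R$ is two-bridge, its group is generated by two positive meridians $t$ and $t_1$. Put
\[
a=t_1t^{-1},\qquad b=tat^{-1}.
\]
Then $a$ and $t$ generate the knot group, while $a$ and $b$ lie in its commutator subgroup. Let $F$ be the free group on the letters $a,b$. A curve in $S^3\sm R$ \emph{represents} $v\in F$ if it is freely homotopic to the image of $v$ in the knot group.

Let $\rho(M,\phi)\in\R$ denote the von Neumann $\rho$-invariant of a closed oriented $3$-manifold $M$ and a homomorphism $\phi$ from $\pi_1(M)$ to a group.

\begin{theorem}[Cheeger--Gromov~\cite{CG}]\label{thm:CG}
For each $M$ there is a constant $C_M$ such that $|\rho(M,\phi)|<C_M$ for all $\phi$.
\end{theorem}

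A topological proof is given in~\cite{Cha}. Fix an integer $p$ with $4p/3>C_{M_R}$, and let $J$ be the connected sum of $p$ right-handed trefoils. The average $\rho_0(J)$ of its Levine--Tristram signature function has absolute value $4p/3$.

For a curve $\eta\subset S^3\sm R$ that is unknotted in $S^3$, the \emph{infection} $R(J,\eta)$ is obtained by tying $J$, with zero framing, into the strands of $R$ that pass through a disk bounded by $\eta$. Equivalently, a tubular neighborhood of $\eta$ is replaced by the exterior $E_J$ of $J$, with meridians and longitudes interchanged.

We can now prove the main theorem, assuming Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\begin{theorem}\label{thm:main}
Let $q>1$. There are uncountably many sequences of knots whose $d^q$-distances from $U$ are all positive and tend to zero. Consequently neither $(\C,d^q)$ nor $(\C^{top},d^q_{top})$ is discrete.
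\end{theorem}

\begin{proof}
For each $n\geq1$, Proposition~\ref{prop:upper} gives a curve $\eta_n$, representing a nontrivial element of $F$, such that $K_n=R(J,\eta_n)$ bounds a grope with $4p$ branches, all of length $n$. The derived series of a free group has trivial intersection, so by Proposition~\ref{prop:lower} there is an $m_n$ such that $K_n$ is not $m_n$-solvable. Lemma~\ref{lem:positive} and~\eqref{eq:length} give
\[
0<(2q)^{-m_n}\leq d^q(K_n,U)\leq 4p\,q^{-n}.
\]
No $K_n$ is topologically slice, so the class of $U$ is not isolated in either space. Pass to a subsequence along which the distances strictly decrease. Its terms lie in distinct concordance classes, so its infinite subsequences are uncountably many sequences of the required kind, distinct even up to concordance.
\end{proof}

\section{Examples bounding high gropes of fixed genus}\label{sec:upper}

\begin{proposition}\label{prop:upper}
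For each $n\geq1$ there is an unknotted curve $\eta_n\subset S^3\sm R$, representing a nontrivial element of $F$, such that $K_n=R(J,\eta_n)$ bounds a symmetric grope in $B^4$ of height $n+1$ and first stage genus $4p$.
\end{proposition}

Put $Y=S^3\sm R$. We say that a link $L\subset Y$ bounds gropes \emph{over $Y$} if the components of $L\times\{0\}$ bound disjoint symmetric gropes in $Y\times[0,1)$. Parallel copies of curves, and Whitehead doubles, are always taken with the zero framing. If $L$ bounds gropes over $Y$, then parallel copies of its components, with any orientations, bound parallel copies of those gropes.

\begin{lemma}\label{lem:eta}
For each $n\geq1$ there is a knot $\eta_n\subset Y$ that
\begin{enumerate}[(1)]
\item represents a nontrivial element of $F$;
\item bounds an embedded disk in $S^3$ meeting $R$ transversely in four points;
\item bounds a grope of height $n$ over $Y$.
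\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subset\R^3$ be the standard symmetric grope of height $n$ whose surfaces all have genus one. It collapses to a graph, so its regular neighborhood $H$ is a handlebody. The curve $\partial G$ is an iterated commutator of $2^n$ distinct free generators of $\pi_1(H)$, so it is nontrivial. Choose any monomorphism $\pi_1(H)\to F$, and let $w$ be the image of $\partial G$. Then $1\neq w\in F'$, so $w$ is not a power of $a$, and therefore $[a,w]\neq1$.

Realize $\pi_1(H)\to F\to\pi_1(Y)$ by an embedding of $H$, by embedding its core graph and thickening. The image $\omega$ of $\partial G$ is a knot through the basepoint that represents $w$ and bounds a copy of $G$ in $Y$.

Banding together two meridional disks of $R$ gives a disk $D$ that meets $R$ twice and whose boundary is the based loop $a$. Make $\omega$ transverse to $D$, and meeting $\partial D$ only at the basepoint. Push its other intersections with $D$ off the edge of $D$, along arcs in $D\sm R$. This is a based isotopy of $\omega$ in $Y$, so $\omega$ still represents $w$ and bounds a copy of $G$ in $Y$. It does not matter if that copy meets $D$.

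Take a thin annulus perpendicular to $D$ with core $\partial D$, and a thin untwisted annulus with core $\omega$. Plumb them at the basepoint to get a punctured torus $T\subset Y$, and let $\eta_n=\partial T$. Suitably oriented, $\eta_n$ represents $[a,w]$, which proves~(1). Compressing $T$ along $D$ uses two copies of $D$, and gives the disk in~(2). Cutting $T$ along $\omega$ instead gives a pair of pants bounded by $\eta_n$ and two parallel copies of $\omega$. Push this into $Y\times[0,\frac12]$ and attach two parallel copies of $G$ in $Y\times[\frac12,1)$ to obtain~(3).
\end{proof}

The next construction is well known; see for instance~\cite[Section~3]{Horn}.

\begin{lemma}\label{lem:double}
If $L$ bounds gropes of height $n$ over $Y$, then its Whitehead double, with either sign of clasp, bounds gropes of height $n+1$ over $Y$ whose first stages have genus one.
\end{lemma}

\begin{proof}
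Write a neighborhood of a component $\gamma$ of $L$ as $A\times[-1,1]$, where $A$ is an untwisted annulus. The double of $\gamma$ bounds the punctured torus $S$ obtained by plumbing a small Hopf band onto the upper side of $A\times\{0\}$. Let $\alpha$ and $h$ be the cores of the annulus and the Hopf band. They meet once and have self-linking numbers $0$ and $\epsilon=\pm1$, so the two smoothings of $\alpha\cup h$ have self-linking numbers $\epsilon+1$ and $\epsilon-1$. Let $\beta$ be the one with self-linking number zero, placed so as to cross $\alpha$ once. It differs from $\alpha$ by a small unknotted detour over the Hopf band.

Push $\alpha$ off $S$ downwards, and push $\beta$ off to the other side. The resulting curves are cores of the solid tori $A\times[-1,0]$ and $A\times[0,1]$, so they form two parallel copies of $\gamma$. Do this for every component. Push the surfaces $S$, together with the annuli traced by $\alpha$ and $\beta$, into $Y\times\{\frac12\}$, and attach parallel copies of the given gropes in $Y\times[\frac12,1)$. The result is framed because $S$ induces the zero framing on $\alpha$ and $\beta$.
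\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The closure of the $3$-braid $\sigma_1^3\sigma_2^{-1}$ is the trefoil. Inserting one crossing, which is an oriented band move, gives the closure of $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}$. This is the Whitehead link, consisting of an unknot and a Whitehead double of its meridian. Hence $p$ band moves, one in each summand, turn $J$ into an unknot $O$ together with Whitehead doubles of $p$ meridians of $O$. All linking numbers in this link vanish, so the band moves respect zero framings. After deleting a small ball around a point of $O$ away from the bands, we may view $J$ and $O$ as arcs in a ball $B$.

Take $\eta_n$ from Lemma~\ref{lem:eta}, and identify $B$ with a thickening of the disk in~(2). Then $R\cap B$ consists of four nearby parallel copies of $O$, and the meridians of $O$ become parallel copies of $\eta_n$. The knot $K_n$ is obtained by replacing the four copies of $O$ by four parallel copies of $J$. Perform the band moves on all four copies, using parallel bands. These $4p$ moves turn $K_n$ into $R\cup L$, where $L\subset Y$ is formed by taking $p$ parallel copies of $\eta_n$, Whitehead doubling each, and then taking four parallel copies of each double.

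Since $R\cup L$ has $4p+1$ components, the trace of the moves is a connected planar surface in a collar of $\partial B^4$. By Lemmas~\ref{lem:eta} and~\ref{lem:double}, the link $L$ bounds $4p$ gropes of height $n+1$ over $Y$, each with first stage of genus one. Attach these gropes, and the annulus $R\times[0,1]$, in a second collar. Finally cap off $R$ with a slice disk in the remaining ball.
\end{proof}

\section{Lower bounds from a single infection curve}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If an unknotted curve $\eta\subset S^3\sm R$ represents an element $v\in F\sm F^{(s)}$, then $K=R(J,\eta)$ is not $(s+2)$-solvable.
\end{proposition}

Suppose that $W$ is an $m$-solution for $K$, and let $\pi=\pi_1(W)$. Its rational derived series is given by $\pi_r^{(0)}=\pi$ and $\pi_r^{(k+1)}=\ker\big(\pi_r^{(k)}\to H_1(\pi_r^{(k)};\Q)\big)$. The group $\Gamma_k=\pi/\pi_r^{(k)}$ is poly-(torsion-free abelian), and is a quotient of $\pi/\pi^{(k)}$. Let $\phi_k\colon\pi_1(M_K)\to\Gamma_k$ be induced by inclusion.

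There is a standard map $f\colon M_K\to M_R$ that is the identity outside $E_J$ and sends $E_J$ to the tubular neighborhood of $\eta$ by an integral homology equivalence. By van Kampen's theorem, $f_*$ is onto on fundamental groups and its kernel is normally generated by $\pi_1(E_J)'$. We need two facts about $\rho$-invariants.

\begin{theorem}[{\cite[Theorem~4.2]{COT}}]\label{thm:vanish}
For $1\leq k\leq m$ we have $\rho(M_K,\phi_k)=0$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~3.2]{COT2}, \cite[Lemma~2.3]{CHL09}}]\label{thm:add}
Let $\psi$ be a homomorphism from $\pi_1(M_R)$ to a poly-(torsion-free abelian) group, with $\psi(\eta)\neq1$. Then $\rho(M_K,\psi\circ f_*)=\rho(M_R,\psi)+\rho_0(J)$.
\end{theorem}

For the next two lemmas fix $k$ with $1\leq k\leq m$, and put $\Gamma=\Gamma_k$. Its abelianization is $\Z$. The ring $\Z\Gamma$ is an Ore domain, and inverting the nonzero elements of $\Z\Gamma'$ gives a ring $\Lambda=\Lambda_k$ containing $\Q\Gamma$. This is a skew Laurent polynomial ring in one variable over the skew field of fractions $\K$ of $\Z\Gamma'$, and so is a left and right principal ideal domain~\cite[Sections~2 and~3]{COT}. An Euler characteristic count shows that $H_2(W;\Lambda)$ has rank $b_2(W)$~\cite[Proposition~4.3]{COT}. A based loop $u$ with trivial image in $\Gamma$ lifts to a loop in the $\Gamma$-cover, and so determines a class $[u]$ in $H_1(-;\Lambda)$.

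The first lemma is a weak form of~\cite[Theorem~4.4]{COT}, which can be proved directly.

\begin{lemma}\label{lem:duality}
If $H_1(M_K;\Lambda)\to H_1(W;\Lambda)$ is the zero map, then $H_1(M_K;\Lambda)=0$.
\end{lemma}

\begin{proof}
Write $M=M_K$ and use $\Lambda$ coefficients throughout. We show that $j\colon H^2(W,M)\to H^2(W)$ is onto, using the natural universal coefficient sequence
\[
0\to\Ext^1_\Lambda(H_1(W),\Lambda)\to H^2(W)\to\Hom_\Lambda(H_2(W),\Lambda)\to0.
\]
By hypothesis $H_1(W)\to H_1(W,M)$ is injective. As $\Ext^2_\Lambda$ vanishes, the induced map on $\Ext^1_\Lambda(-,\Lambda)$ is onto. So the image of $j$ contains the left hand term.

Under Poincar\'e duality, the composite $H^2(W,M)\to\Hom_\Lambda(H_2(W),\Lambda)$ is the adjoint of the intersection form. The classes $\ell_i,d_i$ have invertible intersection matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. They therefore span a free submodule $P\subset H_2(W)$ of rank $b_2(W)$, and any homomorphism $H_2(W)\to\Lambda$ agrees on $P$ with intersection against some element of $P$. The two then agree everywhere, since $H_2(W)/P$ is torsion. So the image of $j$ maps onto the right hand term.

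Thus $j$ is onto. Dually $H_2(W)\to H_2(W,M)$ is onto, and so the zero map $H_1(M)\to H_1(W)$ is injective.
\end{proof}

The second lemma is the reason for our choice of $R$.

\begin{lemma}\label{lem:cyclic}
Let $\psi\colon\pi_1(M_R)\to\Gamma$ induce an isomorphism on abelianizations, and let $N$ be the kernel of the composite $F\to\pi_1(M_R)\to\Gamma$.
\begin{enumerate}[(1)]
\item The module $H_1(M_R;\Lambda)$ is nonzero.
\item If $a\in N$, then it is generated by $[a]$.
\item If $a\notin N$, then it is generated by $[u]$, for any $u\in N\sm N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a $\K$-vector space, $H_1(M_R;\Lambda)$ is the first homology of the infinite cyclic cover of $M_R$ with twisted coefficients in $\K$. Since $R$ is fibered, this cover is homotopy equivalent to a closed surface of genus three. The Euler characteristic is $-4$, so the dimension is at least $4$. This proves~(1).

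The loops $a$ and $t$ define a map $S^1\vee S^1\to M_R$ that is onto on fundamental groups, hence onto on $H_1(-;\Lambda)$. Using left modules, and omitting $\psi$ from the notation, we have
\[
H_1(S^1\vee S^1;\Lambda)=Z:=\{xe_a+ye_t\mid x,y\in\Lambda,\ \ x(a-1)+y(t-1)=0\},
\]
where $e_a$ and $e_t$ are the lifts of the two edges. If $a\in N$ then $Z=\Lambda e_a$, which proves~(2).

Now let $a\notin N$, so that $a-1$ and its conjugate $b-1$ are nonzero. The coordinate $y\colon Z\to\Lambda$ is then injective, so any element of $Z$ whose $y$-coordinate is a unit generates $Z$.

The word $u$ traces out a $1$-cycle in the Cayley graph of $F/N$. Its coefficients are the Fox derivatives $u_a,u_b\in\Z[F/N]\subset\Z\Gamma'$, and they satisfy $u_a(a-1)+u_b(b-1)=0$. They are not both zero, because the first homology of the Cayley graph is $N/N'$ and $u\notin N'$. (This is the classical observation behind the Magnus embedding.) It follows that $u_b\neq0$.

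The loop $b=tat^{-1}$ lifts to the chain $te_a+(1-b)e_t$, so the lift of $u$ is
\[
u_ae_a+u_b\big(te_a+(1-b)e_t\big)\in Z.
\]
Its $y$-coordinate $u_b(1-b)$ is a nonzero element of $\Z\Gamma'$, and hence a unit of $\Lambda$. This proves~(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that $W$ is an $m$-solution for $K$ with $m=s+2$. Let $\mu\in\pi_1(M_K)$ be the meridian of $J$. It normally generates $\pi_1(E_J)$, and $f_*(\mu)$ is the class of $\eta$.

\begin{claim*}
We have $\phi_m(\mu)\neq1$.
\end{claim*}

Suppose not. Then for $1\leq k\leq m$ the map $\phi_k$ is trivial on $\pi_1(E_J)$, so $\phi_k=\psi_k\circ f_*$ for some $\psi_k\colon\pi_1(M_R)\to\Gamma_k$, which induces an isomorphism on abelianizations. As the coefficient system is trivial on $E_J$, the Mayer--Vietoris sequence shows that $f$ induces an isomorphism $H_1(M_K;\Lambda_k)\cong H_1(M_R;\Lambda_k)$. Let $N_k$ be the kernel of $F\to\Gamma_k$. Then
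\[
F=N_1\supset N_2\supset\dots\supset N_m\ni v.
\]

Let $1\leq k<m$ and $u\in N_{k+1}$. Choose $\tilde u\in\pi_1(M_K)$ with $f_*(\tilde u)=u$. Its image in $\pi$ lies in $\pi_r^{(k+1)}$, so its class vanishes in $H_1(\pi_r^{(k)};\Q)=H_1(W;\Q\Gamma_k)$, and hence in $H_1(W;\Lambda_k)$. But $H_1(M_K;\Lambda_k)\to H_1(W;\Lambda_k)$ is not the zero map, by Lemmas~\ref{lem:duality} and~\ref{lem:cyclic}(1). Thus \emph{no element of $N_{k+1}$ generates $H_1(M_R;\Lambda_k)$.}

Taking $k=1$, Lemma~\ref{lem:cyclic}(2) gives $a\notin N_2$. For $2\leq k<m$ we therefore have $a\notin N_k$, and Lemma~\ref{lem:cyclic}(3) gives $N_{k+1}\subset N_k'$. So $v\in N_m\subset F^{(m-2)}=F^{(s)}$, contrary to hypothesis. This proves the claim.

Now let $k$ be least with $\phi_k(\mu)\neq1$, so that $1\leq k\leq m$. Then $\phi_{k-1}$ is trivial on $\pi_1(E_J)$, so $\phi_k$ maps $\pi_1(E_J)$ into the abelian group $\pi_r^{(k-1)}/\pi_r^{(k)}$. Hence $\phi_k=\psi\circ f_*$ for some $\psi\colon\pi_1(M_R)\to\Gamma_k$ with $\psi(\eta)\neq1$. Theorems~\ref{thm:vanish} and~\ref{thm:add} give
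\[
|\rho(M_R,\psi)|=|\rho_0(J)|=4p/3>C_{M_R},
\]
which contradicts Theorem~\ref{thm:CG}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Small positive distances for $q=1$}\label{sec:one}

\begin{proposition}\label{prop:one}
For all $q\geq1$, the knots $K_n$ of Section~\ref{sec:upper} satisfy
\[
0<d^q(K_n,U)\leq\frac{16p}{(2q)^n}.
\]
In particular the assertions of Theorem~\ref{thm:main} about $(\C,d^q)$ also hold for $q=1$.
\end{proposition}

\begin{proof}
The lower bound is as before, since Lemma~\ref{lem:positive} allows $q=1$. In the grope of Proposition~\ref{prop:upper}, each basis curve of the first stage carries a copy of the grope from Lemma~\ref{lem:eta}. So the second stage surfaces have genus two, and all higher surfaces have genus one.

We apply Krushkal's grope splitting move~\cite[proof of Lemma~4]{Kru}. Let $\alpha,\beta$ be a dual pair on the first stage, and let $S$ be a genus two surface attached to $\alpha$. Choose a properly embedded arc in $S$, starting at $\alpha\cap\beta$, that separates the two dual pairs of basis curves of $S$. Tube the first stage along this arc, inside the $3$-dimensional thickening of $S$ given by the framing. This cuts $S$ into two genus one surfaces. Their boundaries are dual to two parallel copies of $\beta$, to which we attach parallel copies of the grope on $\beta$. The result is a framed embedded grope with the same boundary and height.

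Thus a branch whose second stage genera are $(2,2)$ can be replaced by two with genera $(1,2)$, and then by four with genera $(1,1)$. Doing this everywhere gives a grope with $16p$ branches of length $n$, in which every surface above the first stage has genus one. Then $g^i_k=2^{k-1}$, and each branch contributes exactly $(2q)^{-n}$ to~\eqref{eq:length}.
\end{proof}

\end{document}
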